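\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\opens}[1]{\mathcal{O}(#1)}
\newcommand{\Patch}{\mathsf{Patch}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\is}{\coloneqq}
\newcommand{\imp}{\Rightarrow}

\title{Patch Locale without Compactness\\ in Univalent Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The patch of a stably locally compact locale is its regular locally compact
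  coreflection. In univalent type theory without resizing axioms, this is known
  for spectral locales. We show that the patch has a universal property under no
  compactness or stability hypothesis: if $A$ is any locale with a small basis
  and $X$ satisfies a Hausdorff condition weaker than regularity, then perfect
  maps $X \to A$ correspond bijectively to proper maps $X \to \Patch(A)$. We then
  characterise intrinsically the locales whose patch is regular. The regular
  locales are coreflective among them and, classically, no other spatial locale
  has a regular coreflection. Our main proofs are constructive and predicative,
  and the compact case confirms a conjecture of Tosun and Escard\'o.
\end{abstract}

\noindent\emph{Keywords:} locale theory, patch locale, perfect map, regular
locale, stably compact locale, univalent type theory

\section{Introduction}\label{sec:intro}

The Scott continuous nuclei on a locale $A$ are the opens of a locale
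$\Patch(A)$, which comes with a map $\varepsilon : \Patch(A) \to A$.
Escard\'o~\cite{patch-short,patch-full} proved, constructively but
impredicatively, that if $A$ is stably locally compact then $\Patch(A)$ is
regular and locally compact, and $\varepsilon$ is universal among the
\emph{perfect} maps from such locales into $A$. Here $f$ is called perfect if
the right adjoint $f_*$ of $f^*$ is Scott continuous. Predicative versions in
terms of presentations are due to Coquand and Zhang~\cite{coquand-zhang} in the
compact case and to Kawai~\cite{kawai} in the locally compact case.

In univalent type theory without resizing, Tosun and
Escard\'o~\cite{tosun-escardo} worked with the nuclei themselves. They proved
that a spectral map from a Stone locale to a spectral locale $A$ has a unique
spectral lift along $\varepsilon$; a full account is given by Arrieta, Escard\'o
and Tosun~\cite{aet}. They conjectured that their approach extends to stably
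compact locales, and this is still listed as future work
in~\cite[Section~7.3.1]{tosun-thesis}.

All of these theorems assume local compactness and a stable way below relation.
Our aim is to find out what holds without these assumptions. We work in the
setting of~\cite{tosun-escardo}, and prove the following for an arbitrary locale
$A$ with a small basis.
\begin{enumerate}
  \item If $X$ is regular, or more generally \emph{preframe-Hausdorff}, then
    composition with $\varepsilon$ is a bijection from the proper maps
    $X \to \Patch(A)$ to the perfect maps $X \to A$
    (Theorem~\ref{thm:universal}). Classically, the preframe-Hausdorff locales
    include all Hausdorff spaces and all locales with closed diagonal.
  \item The locale $\Patch(A)$ is regular iff $A$ is a perfect image of a regular
    locale, iff every open $V$ of $A$ is a join of opens $U$ such that
    \[
      \Bigl(V \imp \bigvee_i W_i\Bigr) \;\le\; \bigvee_i (U \imp W_i)
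      \quad\text{for every directed family } \{W_i\}.
    \]
    We call such locales \emph{locally retrocompact}. For them, $\varepsilon$ is
    the regular coreflection. Likewise, $\varepsilon$ is the preframe-Hausdorff
    coreflection of any perfect image of a preframe-Hausdorff locale
    (Theorem~\ref{thm:main}).
  \item There are no other surjective coreflections, and a coreflection that is
    not surjective is the patch of a sublocale (Theorem~\ref{thm:all}).
    Classically, a spatial locale has a regular coreflection iff it is locally
    retrocompact (Corollary~\ref{cor:spatial}).
\end{enumerate}
The locally retrocompact locales include the regular ones, the stably locally
compact ones, and locales that are neither (Example~\ref{ex:sequences}). The
compact ones are exactly the stably compact locales. Thus (ii) contains the
coreflection theorems of~\cite{patch-short,patch-full,tosun-escardo,aet} and
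proves the conjecture (Corollary~\ref{cor:restrict}). Read impredicatively, our
proofs apply to all locales, and as far as we know (i)--(iii) are new even in
classical mathematics. A different use of Scott continuous nuclei beyond local
compactness, on the Lawson dual of a Hausdorff frame, appears
in~\cite{compactly-generated}.

The formulas for the lift and its right adjoint are those of the known
cases~\cite{patch-full,aet}. What we add is that they work for every $A$, and
that the lift is always a closed map, which is what determines it. The nuclei
used for (ii) are modelled on Escard\'o's Scott continuous coreflection of a
nucleus~\cite{properly-injective}, with the relation displayed above in place of
the way below relation.

The paper proceeds as follows. Section~\ref{sec:foundations} fixes the setting
and recalls what we use from~\cite{tosun-escardo}. Sections~\ref{sec:hausdorff}
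and~\ref{sec:retro} introduce preframe-Hausdorff and locally retrocompact
locales. In Section~\ref{sec:universal} we prove the universal property, and in
Section~\ref{sec:coreflection} we determine when it gives a coreflection.

\section{Foundations}\label{sec:foundations}

Our type theory is that of~\cite{tosun-escardo}. In particular, we have function
extensionality, propositional extensionality and propositional truncation, and
``there is'' refers to truncated existence. We use no resizing, excluded middle
or choice, except in three statements marked \emph{classical}. These are to be
read in ordinary set theory, and nothing else depends on them.

We fix a universe $\UU$ and call a type \emph{small} if it has a copy in $\UU$.
All families are indexed by small types. For a proposition $P$, the type of
propositions in $\UU$ equivalent to $P$ is itself a proposition, by
propositional extensionality. We may therefore use truncated hypotheses to show
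that $P$ is small.

\subsection{Locales and bases}

A \emph{frame} is a poset in $\UU^+$ with small-valued order, finite meets, and
joins of families, in which binary meets distribute over joins. A \emph{locale}
$X$ is given by a frame $\opens{X}$, and a \emph{map} $f : X \to Y$ by a frame
homomorphism $f^* : \opens{Y} \to \opens{X}$. A family is \emph{directed} if it
is inhabited and any two members have an upper bound in it. A function is
\emph{Scott continuous} if it preserves directed joins. Every join is the
directed join of its finite subjoins, indexed by lists. We will use the following
consequence of distributivity:
\begin{equation}\label{eq:cut}
  \text{if } E \le F \vee G \text{ and } E \wedge G \le F, \text{ then } E \le F.
\end{equation}

A \emph{small basis} of $X$ is a family of opens such that every open is the join
of the members below it. We tacitly close bases under finite joins, so that these
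joins are directed, and we let $B, B', C$ range over basic opens. Having a small
basis is a property. Each operation that we define from a basis is determined by
the order alone, so no basis has to be chosen.

If $Y$ has a small basis, every join-preserving function
$\opens{Y} \to \opens{X}$ has a right adjoint~\cite[Section~4]{tosun-escardo}. In
particular $\opens{Y}$ has Heyting implications $U \imp V$ and pseudocomplements
$\neg U \is (U \imp \bot)$.

We write $U \ll V$, and say that $U$ is \emph{way below} $V$, if every directed
family with join above $V$ has a member above $U$. An open $U$ is \emph{compact}
if $U \ll U$, and a locale is compact if $\top$ is.

\subsection{Perfect and proper maps}

\begin{defn}[Perfect, closed and proper maps]
  A map $f : X \to Y$ is \emph{perfect} if $f^*$ has a Scott continuous right
  adjoint $f_*$. It is \emph{closed} if $f^*$ has a right adjoint satisfying
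  \[ f_*(U \vee f^*V) = f_*U \vee V \]
  for all $U$ and $V$. Following Vermeulen~\cite{vermeulen}, it is \emph{proper}
  if it is perfect and closed. It is a \emph{surjection} if $f^*$ is injective,
  which for a perfect map means $f_*f^* = \id$.
\end{defn}

Perfect maps are closed under composition. We call $Y$ a \emph{perfect image} of
$X$ if there is a perfect surjection $X \to Y$.

\begin{lem}\label{lem:perfect}
  Let $f : X \to Y$ be perfect.
  \begin{enumerate}
    \item If $U \ll V$ then $f^*U \ll f^*V$.
    \item If $f$ is a surjection and $X$ has a small basis, then so does $Y$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) If $f^*V \le \bigvee_i W_i$ with $\{W_i\}$ directed, then
  $V \le \bigvee_i f_*W_i$. So $U \le f_*W_i$, that is $f^*U \le W_i$, for some
  $i$. (ii) We have $V = f_*f^*V = \bigvee_{B \le f^*V} f_*B$, so the opens $f_*B$
  form a basis.
\end{proof}

\subsection{The frame of Scott continuous nuclei}

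A \emph{nucleus} on $A$ is an inflationary, idempotent function
$\opens{A} \to \opens{A}$ preserving binary meets. The following is proved for an
arbitrary locale in~\cite[Sections~5 and~6]{tosun-escardo}; see also~\cite{aet}.

\begin{thm}[Tosun and Escard\'o]\label{thm:frame}
  Under the pointwise order, the Scott continuous nuclei on a locale have finite
  meets and joins of families, and binary meets distribute over joins. Finite
  meets are pointwise. The join of $\{k_i\}$ is the pointwise join of all finite
  composites of the $k_i$.
\end{thm}

The least nucleus is $\id$. Directed joins are pointwise, since a finite
composite of members of a directed family of nuclei is below a single member.
Suppose that $A$ has a small basis. By Scott continuity, $j \le k$ holds iff
$jB \le kB$ for all basic $B$, which is a small proposition. We thus obtain a
locale $\Patch(A)$. We do not assume that it has a small basis.

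The \emph{closed nucleus} $c_U \is (V \mapsto U \vee V)$ is Scott continuous, and
$c_U \le j$ iff $U \le j\bot$. So $U \mapsto c_U$ is a left adjoint. It also
preserves finite meets, and hence defines a perfect surjection
\[
  \varepsilon : \Patch(A) \to A, \qquad
  \varepsilon^*U = c_U, \qquad \varepsilon_*j = j\bot.
\]
For $j : \opens{\Patch(A)}$, the composite $j \circ c_W$ is a Scott continuous
nucleus, because $W \vee j(W \vee V) = j(W \vee V)$. It is above $j$ and $c_W$,
and below every nucleus above both. Hence it is $j \vee c_W$, and
\begin{equation}\label{eq:eval}
  \varepsilon_*(j \vee c_W) = jW.
\end{equation}

\begin{lem}\label{lem:r}
  Let $f : X \to A$ be perfect, where $A$ has a small basis. Then
  \[ r_f(U)(W) \is f_*(U \vee f^*W) \]
  defines a Scott continuous function $r_f : \opens{X} \to \opens{\Patch(A)}$.
\end{lem}
\begin{proof}
  The function $r_f(U) = f_* \circ c_U \circ f^*$ is inflationary, and each of its
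  factors preserves binary meets and directed joins. It is idempotent because
  $U \vee f^*f_*(U \vee f^*W) \le U \vee f^*W$. The expression is also Scott
  continuous in $U$, and directed joins of nuclei are pointwise.
\end{proof}

\section{Regular and preframe-Hausdorff locales}\label{sec:hausdorff}

We write $U \prec V$, and say that $U$ is \emph{well inside} $V$, if there is
some $W$ with $U \wedge W = \bot$ and $V \vee W = \top$. The opens well inside $V$
are below $V$ and are closed under finite joins. Moreover,
$U' \le U \prec V \le V'$ implies $U' \prec V'$, and $U \prec V$ and
$U' \prec V'$ together imply $U \wedge U' \prec V \wedge V'$. In a locale with a
small basis, $U \prec V$ is equivalent to the small proposition
$\top \le \neg U \vee V$.

\begin{defn}[Regular locale]
  A locale is \emph{regular} if it has a small basis and every open $V$ is the
  join of some family of opens well inside $V$.
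\end{defn}

In a regular locale, $V$ is the join of the directed family
$\{B \mid B \prec V\}$.

The separation axiom that we need is weaker. Call
$h : \opens{X} \to \opens{X}$ a \emph{preframe endomorphism} if it is Scott
continuous and preserves finite meets. When $X$ has a small basis, we put
\[ \out(h) \is \bigvee_B hB \wedge \neg B. \]
For any open $T$ we have
$hT \wedge \neg T = \bigvee_{B \le T} hB \wedge \neg T \le \out(h)$. So $\out(h)$
is the least upper bound of all the opens $hT \wedge \neg T$.

\begin{defn}[Preframe-Hausdorff locale]
  A locale $X$ is \emph{preframe-Hausdorff} if it has a small basis and
  $hU \le U \vee \out(h)$ for every preframe endomorphism $h$ of $\opens{X}$ and
  every open $U$.
\end{defn}

One may think of $h$ as assigning a compact set $Q_x$ to each point $x$, with
$x \in hU$ meaning $Q_x \subseteq U$. The axiom says that if $Q_x \subseteq U$,
then either $x \in U$, or $x$ and $Q_x$ have disjoint neighbourhoods. It does not
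refer to products of locales, so we need not construct these predicatively.

\begin{prop}\label{prop:reg-haus}
  Every regular locale is preframe-Hausdorff.
\end{prop}
\begin{proof}
  We have
  $hU = \bigvee_{B \prec U} hB
      = \bigvee_{B \prec U} hB \wedge (\neg B \vee U) \le \out(h) \vee U$.
\end{proof}

The next proposition compares the axiom with the usual ones.

\begin{prop}[Classical]\label{prop:compare}
  A $T_0$ space is Hausdorff iff its locale is preframe-Hausdorff. Every locale
  with closed diagonal is preframe-Hausdorff.
\end{prop}
\begin{proof}
  In a Hausdorff space, let $y \in hU \setminus U$. The opens $T \subseteq U$ with
  $y \in \neg T$ form a directed cover of $U$, so $y \in hT \cap \neg T$ for one of
  them. Conversely, suppose that the locale of a $T_0$ space is
  preframe-Hausdorff. Given distinct points, name them so that $x \in U$ and
  $y \notin U$ for some open $U$. Let $hT$ be $\top$ if $x \in T$ and $\bot$
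  otherwise. The axiom gives $y \in \out(h)$, so $x \in T$ and $y \in \neg T$ for
  some $T$.

  Now let $X$ have closed diagonal. Write $p_1, p_2 : X \times X \to X$ for the
  projections and $[S,V] \is p_1^*S \vee p_2^*V$. Closedness gives
  $[U,\bot] \le [\bot,U] \vee d$, where
  $d \is \bigvee_T p_1^*T \wedge p_2^*\neg T$. By Johnstone and Vickers~\cite{jv},
  $[-,-]$ is universal among functions preserving finite meets and directed joins
  in each variable. Given $h$, there is therefore a Scott continuous
  $H : \opens{X \times X} \to \opens{X}$ with $H[S,V] = hS \vee V$. For
  $D_n = \bigvee_{i<n} p_1^*T_i \wedge p_2^*\neg T_i$, we claim that
  \[
    H([S,V] \vee D_n) \wedge \neg S \le V \vee \out(h)
    \quad\text{for all } S, V.
  \]
  This is clear for $n = 0$. Let $E$ be the left side for $n+1$. The inductive
  hypothesis at $(S, V \vee \neg T_n)$ gives
  $E \le V \vee \out(h) \vee \neg T_n$, and at $(S \vee T_n, V)$ it gives
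  $E \wedge \neg T_n \le V \vee \out(h)$. The claim follows by~\eqref{eq:cut}.
  Hence $hU = H[U,\bot] \le H([\bot,U] \vee d) \le U \vee \out(h)$.
\end{proof}

For regular locales, the following two lemmas are known; see~\cite{patch-full}
and~\cite{karazeris-tsamis} respectively.

\begin{lem}\label{lem:perfect-proper}
  Every Scott continuous nucleus on a preframe-Hausdorff locale $Y$ is closed, and
  every perfect map into $Y$ is proper.
\end{lem}
\begin{proof}
  Such a nucleus $j$ is a preframe endomorphism, and
  $jB \wedge \neg B \le j(B \wedge \neg B) = j\bot$. So $jV \le V \vee j\bot$, and
  the reverse inequality is trivial. For a perfect map $f$ into $Y$, the case
  $j = r_f(U)$ reads $f_*(U \vee f^*V) = V \vee f_*U$.
\end{proof}

\begin{lem}\label{lem:proper-image}
  Let $q : X \to Y$ be a proper surjection. If $X$ is regular then so is $Y$. If
  $X$ is preframe-Hausdorff then so is $Y$.
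\end{lem}
\begin{proof}
  In both cases $Y$ has a small basis by Lemma~\ref{lem:perfect}. Since
  $q_*\bot = q_*q^*\bot = \bot$, we have $q_*\neg T \le \neg q_*T$ for every $T$.

  Let $X$ be regular. Then $V = q_*q^*V = \bigvee_{B \prec q^*V} q_*B$. If
  $\neg B \vee q^*V = \top$ then $q_*\neg B \vee V = \top$ by closedness, so
  $q_*B \prec V$.

  Let $X$ be preframe-Hausdorff, let $h$ be a preframe endomorphism of
  $\opens{Y}$, and put $h' \is q^*hq_*$. Then
  $q^*hV = h'q^*V \le q^*V \vee \out(h')$, so $hV \le V \vee q_*\out(h')$ by
  closedness. As $q_*$ is Scott continuous, it suffices to show
  $q_*D_n \le \out(h)$ for every finite join
  $D_n = \bigvee_{i<n} h'B_i \wedge \neg B_i$. This is the case $T = \top$ of the
  claim that
  \[
    hq_*T \wedge q_*(\neg T \vee D_n) \le \out(h)
    \quad\text{for all } T : \opens{X},
  \]
  which we prove by induction. For $n = 0$ it follows from
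  $q_*\neg T \le \neg q_*T$. Let $E$ be the left side for $n+1$, and put
  $G \is hq_*B_n$. Since $D_{n+1} \le D_n \vee q^*G$, closedness and the inductive
  hypothesis at $T$ give
  \[
    E \le hq_*T \wedge \bigl(q_*(\neg T \vee D_n) \vee G\bigr) \le \out(h) \vee G.
  \]
  Since $D_{n+1} \le D_n \vee \neg B_n$, the inductive hypothesis at
  $T \wedge B_n$ gives
  \[
    E \wedge G
    \le hq_*(T \wedge B_n) \wedge q_*\bigl(\neg(T \wedge B_n) \vee D_n\bigr)
    \le \out(h).
  \]
  We conclude by~\eqref{eq:cut}.
\end{proof}

\section{Locally retrocompact locales}\label{sec:retro}

We now introduce a relation that can play the role of $\prec$ in regular locales
and that of $\ll$ in stably locally compact ones. All locales in this section are
assumed to have small bases.

\begin{defn}[Relative retrocompactness]
  An open $U$ is \emph{retrocompact relative to} $V$, written $U \Subset V$, if
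  \[ \Bigl(V \imp \bigvee_i W_i\Bigr) \le \bigvee_i (U \imp W_i) \]
  for every directed family $\{W_i\}$. It is \emph{retrocompact} if
  $U \Subset U$.
\end{defn}

When the compact opens form a basis, $U \Subset U$ says that $U \wedge K$ is
compact for every compact open $K$. This is Grothendieck's notion of a
retrocompact open~\cite[Chapter~0, 9.1]{ega}, which explains the name.

\begin{prop}\label{prop:rules}
  The following hold for all opens.
  \begin{enumerate}
    \item $U \Subset V$ implies $U \le V$, and $U' \le U \Subset V \le V'$ implies
      $U' \Subset V'$.
    \item The opens $U$ with $U \Subset V$ are closed under finite joins.
    \item If $U \Subset V$ and $U' \Subset V'$ then
      $U \wedge U' \Subset V \wedge V'$.
    \item If $U \prec V$ then $U \Subset V$.
    \item If $U \Subset V$ and $K \ll \top$ then $K \wedge U \ll V$.
  \end{enumerate}
\end{prop}
\begin{proof}
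  Let $\{W_i\}$ be directed with join $W$.

  (i) The family with single member $V$ gives $\top \le (U \imp V)$. The second
  part holds as $\imp$ is antitone in its first argument.

  (ii) We have $\bigvee_i (\bot \imp W_i) = \top$ because the family is inhabited.
  By directedness,
  $\bigvee_i (U \imp W_i) \wedge \bigvee_i (U' \imp W_i)
   = \bigvee_i ((U \vee U') \imp W_i)$.

  (iii) The family $\{U' \imp W_i\}$ is directed, so
  \[
    V \imp (V' \imp W) \;\le\; V \imp \bigvee_i (U' \imp W_i)
    \;\le\; \bigvee_i \bigl(U \imp (U' \imp W_i)\bigr).
  \]

  (iv) Meeting with $\neg U \vee V = \top$ gives
  $(V \imp W) \le \neg U \vee W \le \bigvee_i (U \imp W_i)$.

  (v) If $V \le W$ then $\top = \bigvee_i (U \imp W_i)$. So $K \le (U \imp W_i)$
  for some $i$.
\end{proof}

\begin{defn}[Locally retrocompact locale]\label{defn:lrc}
  A locale is \emph{locally retrocompact} if it has a small basis and, for every
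  open $V$, there is a family of opens $V_a \Subset V$ with join $V$.
\end{defn}

Regular locales are locally retrocompact by Proposition~\ref{prop:rules}(iv).

The definition of $\Subset$ quantifies over a large type, so we must check that
it can be used to index joins. The argument is analogous to the one for the way
below relation of a continuous domain~\cite{dejong}.

\begin{lem}\label{lem:small}
  In a locally retrocompact locale, the proposition $U \Subset V$ is small, and
  $V$ is the join of the directed family $\{B \mid B \Subset V\}$.
\end{lem}
\begin{proof}
  Take $\{V_a\}$ as in Definition~\ref{defn:lrc}. By
  Proposition~\ref{prop:rules}(ii) we may assume that it is directed. We claim
  that $U \Subset V$ is equivalent to the small proposition
  $\top \le \bigvee_a (U \imp V_a)$. The forward direction is an instance of the
  definition. Conversely, let $\{W_i\}$ be directed with join $W$. For each $a$,
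  \[
    (U \imp V_a) \wedge (V \imp W)
    \;\le\; \bigvee_i (U \imp V_a) \wedge (V_a \imp W_i)
    \;\le\; \bigvee_i (U \imp W_i),
  \]
  and the join over $a$ gives $U \Subset V$. The second assertion follows from
  Proposition~\ref{prop:rules}(i,ii), since each $V_a$ is a join of basic opens.
\end{proof}

\begin{prop}\label{prop:lrc-image}
  A perfect image of a locally retrocompact locale is locally retrocompact.
\end{prop}
\begin{proof}
  Let $q : X \to A$ be a perfect surjection with $X$ locally retrocompact. Then
  $A$ has a small basis by Lemma~\ref{lem:perfect}, and
  $V = q_*q^*V = \bigvee_{B \Subset q^*V} q_*B$ for every $V : \opens{A}$. It
  remains to show that $B \Subset q^*V$ implies $q_*B \Subset V$. For a directed
  family $\{W_i\}$ we have:
  \begin{align*}
    V \imp \bigvee_i W_i
    &\;\le\; q_*\Bigl(q^*V \imp \bigvee_i q^*W_i\Bigr)
      && [\text{$q^*$ is a frame homomorphism}] \\
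    &\;\le\; \bigvee_i q_*(B \imp q^*W_i)
      && [\text{$B \Subset q^*V$ and $q$ is perfect}] \\
    &\;\le\; \bigvee_i (q_*B \imp W_i)
      && [\text{$q_*$ preserves meets and $q_*q^* = \id$}]. \qedhere
  \end{align*}
\end{proof}

\subsection{Stably locally compact locales}

\begin{defn}[Stably locally compact locale]
  A locale is \emph{locally compact} if it has a small basis and every open $V$ is
  the join of some family of opens way below $V$. It is \emph{stably locally
  compact} if, in addition, $U \ll V$ and $U \ll V'$ imply $U \ll V \wedge V'$. It
  is \emph{stably compact} if it is also compact.
\end{defn}

\begin{prop}\label{prop:slc}
  A locale is stably locally compact iff it is locally retrocompact and $\top$ is
  the join of some family of opens way below $\top$. In particular, it is stably
  compact iff it is locally retrocompact and compact.
\end{prop}
\begin{proof}
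  For the forward direction it suffices to show that $U \ll V$ implies
  $U \Subset V$. Let $\{W_i\}$ be directed with join $W$, and let
  $K \ll (V \imp W)$. Then $K \wedge U$ is way below both $V$ and $V \imp W$, and
  so $K \wedge U \ll W$ by stability. Thus $K \le (U \imp W_i)$ for some $i$. As
  $V \imp W$ is a join of such opens $K$, we are done.

  Conversely, let $\top = \bigvee_a K_a$ with $K_a \ll \top$. Any $V$ is the join
  of the opens $K_a \wedge B$ with $B \Subset V$, and these are way below $V$ by
  Proposition~\ref{prop:rules}(v). Suppose $U \ll V$ and $U \ll V'$. By
  Lemma~\ref{lem:small}, $U$ is below some $B \Subset V$, so $U \Subset V$.
  Similarly $U \Subset V'$, and hence $U \Subset V \wedge V'$. Since $U \ll \top$,
  Proposition~\ref{prop:rules}(v) gives $U \ll V \wedge V'$.
\end{proof}

\begin{example}\label{ex:sequences}
  Consider the countable power of $\mathbb{Z}$ with the topology of upper sets. Its
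  opens are the unions of the sets
  \[
    N(a) \is \{x : \mathbb{Z}^{\mathbb{N}} \mid x_i \ge a_i \text{ for all } i < n\},
  \]
  where $a = (a_0,\dots,a_{n-1})$ is a list of integers. Let $s$ be the continuous
  function that replaces $x_i$ by $\max(x_i,a_i)$ for $i < n$. It is a retraction
  onto $N(a)$ and maps every open into itself. It follows that
  $(N(a) \imp W) = s^{-1}(W)$, which preserves joins in $W$. So each $N(a)$ is
  retrocompact, and the locale is locally retrocompact.

  No inhabited open is way below $\top$, because $N(a)$ is contained in no member
  of the directed cover $\{x \mid x_n \ge -k\}_{k : \mathbb{N}}$. So the locale is
  not locally compact. Any two inhabited opens intersect, so an inhabited open is
  well inside $\top$ only, and the locale is not regular either.
\end{example}

\section{The universal property of \textsf{Patch}}\label{sec:universal}

In the next three lemmas, $A$ is any locale with a small basis, $X$ is
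preframe-Hausdorff, and $f : X \to A$ is perfect. We write $r$ for the function
$r_f$ of Lemma~\ref{lem:r}. For $j : \opens{\Patch(A)}$ we define
\[ \ell(j) \is \bigvee_B f^*(jB) \wedge \neg f^*B, \]
where $B$ ranges over the basic opens of $A$. Since $f^*(jW)$ is the join of the
$f^*(jB)$ with $B \le W$, we have
\begin{equation}\label{eq:ell}
  f^*(jW) \wedge \neg f^*W \le \ell(j) \quad\text{for every } W : \opens{A}.
\end{equation}

\begin{lem}\label{lem:adjoint}
  We have $\ell(j) \le U$ iff $f^*(jW) \le U \vee f^*W$ for all $W$. In other
  words, $\ell \dashv r$.
\end{lem}
\begin{proof}
  If $f^*(jB) \le U \vee f^*B$ then $f^*(jB) \wedge \neg f^*B \le U$, which gives
  the backward direction. For the forward direction, consider the preframe
  endomorphism $h \is f^* \circ j \circ f_*$ of $\opens{X}$. For any $T$ we have
  $f^*f_*T \le T$, so by~\eqref{eq:ell}
  \[ hT \wedge \neg T \le f^*(j(f_*T)) \wedge \neg f^*(f_*T) \le \ell(j). \]
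  Thus $\out(h) \le \ell(j)$. As $X$ is preframe-Hausdorff,
  $f^*(jW) \le h(f^*W) \le f^*W \vee \ell(j)$.
\end{proof}

\begin{lem}\label{lem:hom}
  The function $\ell$ is a frame homomorphism, and $\ell(c_V) = f^*V$.
\end{lem}
\begin{proof}
  By Lemma~\ref{lem:adjoint}, $\ell(c_V) \le U$ iff $c_V \le r(U)$, iff
  $V \le r(U)(\bot) = f_*U$. So $\ell(c_V) = f^*V$, and in particular $\ell$
  preserves the top element $c_\top$. Being a left adjoint, it preserves joins.
  For binary meets, the nontrivial inequality is:
  \begin{align*}
    \ell(j) \wedge \ell(k)
    &= \bigvee_{B,C} f^*(jB \wedge kC) \wedge \neg f^*(B \vee C)
      && [\text{distributivity}] \\
    &\le \bigvee_{B,C} f^*\bigl((j \wedge k)(B \vee C)\bigr) \wedge \neg f^*(B \vee C)
      && [\text{monotonicity}] \\
    &\le \ell(j \wedge k) && [\text{by \eqref{eq:ell}}]. \qedhere
  \end{align*}
\end{proof}

For general $A$ we have no description of the opens of $\Patch(A)$ by
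generators. The following lemma takes its place.

\begin{lem}\label{lem:closed}
  We have $r(U \vee \ell(j)) = r(U) \vee j$ for all $U$ and $j$.
\end{lem}
\begin{proof}
  Put $k \is r(U) \vee j$. The inequality $k \le r(U \vee \ell(j))$ follows from
  $\ell \dashv r$. As $r$ is Scott continuous, for the converse it suffices to show
  $r(U \vee D_n) \le k$ for every finite join
  \[ D_n = \bigvee_{i<n} f^*(jB_i) \wedge \neg f^*B_i. \]
  We use induction, the case $n = 0$ being trivial. Given $W$, put
  $V \is r(U \vee D_{n+1})(W)$ and $B \is B_n$, so that
  \[ f^*V \le U \vee D_n \vee f^*W \vee \bigl(f^*(jB) \wedge \neg f^*B\bigr). \]
  Dropping the term $\neg f^*B$, and meeting with $f^*B$, we get respectively
  \[
    f^*V \le U \vee D_n \vee f^*(W \vee jB)
    \qquad\text{and}\qquad
    f^*(V \wedge B) \le U \vee D_n \vee f^*W.
  \]
  By the inductive hypothesis, $V \le k(W \vee jB)$ and $V \wedge B \le kW$. Since
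  $j \le k$, we have $W \vee jB \le k(W \vee B)$, and so $V \le k(W \vee B)$.
  Therefore
  \[
    V \le kV \wedge k(W \vee B) = k\bigl((V \wedge W) \vee (V \wedge B)\bigr)
      \le k(kW) = kW. \qedhere
  \]
\end{proof}

\begin{thm}[Universal property]\label{thm:universal}
  Let $A$ be any locale with a small basis and let $X$ be preframe-Hausdorff. For
  every perfect map $f : X \to A$, there is a unique closed map
  $\bar f : X \to \Patch(A)$ with $\varepsilon \circ \bar f = f$:
  \begin{center}
    \begin{tikzcd}
      X \arrow[d, swap, "f"] \arrow[dr, dashed, "\bar f"] & \\
      A & \Patch(A) \arrow[l, "\varepsilon"]
    \end{tikzcd}
  \end{center}
  Moreover:
  \begin{enumerate}
    \item $\bar f$ is proper, so composition with $\varepsilon$ is a bijection from
      the proper maps $X \to \Patch(A)$ to the perfect maps $X \to A$;
    \item if $f$ is a surjection then so is $\bar f$;
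    \item $\bar f^* \le g^*$ for every map $g$ with $\varepsilon \circ g = f$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Put $\bar f^* \is \ell$. By Lemma~\ref{lem:hom} this defines a map with
  $\varepsilon \circ \bar f = f$. Its right adjoint is $r$, so it is perfect by
  Lemma~\ref{lem:r} and closed by Lemma~\ref{lem:closed}. If $g$ is any closed map
  with $\varepsilon \circ g = f$, then by~\eqref{eq:eval}
  \[
    (g_*U)(W) = \varepsilon_*(g_*U \vee c_W)
              = \varepsilon_*g_*(U \vee g^*c_W)
              = f_*(U \vee f^*W).
  \]
  So $g_* = r$, and $g = \bar f$. This also proves (i), as $\varepsilon$ is perfect.

  For (ii), if $f$ is a surjection then $r(\bot) = f_*f^*$ is the least nucleus,
  and Lemma~\ref{lem:closed} gives $r(\ell(j)) = j$.

  For (iii), we have $c_{jW} \le j \vee c_W$ by~\eqref{eq:eval}. Applying $g^*$
  gives $f^*(jW) \le g^*j \vee f^*W$ for all $W$. So $\ell(j) \le g^*j$ by
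  Lemma~\ref{lem:adjoint}.
\end{proof}

One cannot replace ``closed'' by ``perfect'' in this theorem, even if $A$ has a
basis of compact opens and $X$ is the one-point locale $\mathbf{1}$.

\begin{example}[Classical]\label{ex:two-lifts}
  Order $\mathbb{N} \times \mathbb{N}$ by $(n,a) < (m,b)$ iff $n < m$, and let $A$
  be the locale of upper sets. Call $n$ the \emph{level} of $(n,a)$, and let $L_n$
  be the set of elements of level at least $n$. Say that a Scott continuous nucleus
  $j$ \emph{moves} an element $x$ of level $n$ if $x \in jL_{n+1}$.

  If $x \in jW \setminus W$ for some open $W$, then $j$ moves $x$, because
  $x \in j(W \cap {\uparrow}x)$ and $W \cap {\uparrow}x \subseteq L_{n+1}$. So every
  $j \ne \id$ moves some $x$. By Scott continuity we then have
  $x \in j(F \cup L_{n+2})$ for a finite set $F$ of elements of level $n+1$. The
  upper set $j(F \cup L_{n+2})$ contains the whole of level $n+1$, so $j$ moves
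  every element of that level outside $F$. By induction, $j$ moves all but finitely
  many elements of each level above $n$.

  Consequently, any two nuclei $j, k \ne \id$ in $\opens{\Patch(A)}$ move a common
  element, and $j \wedge k \ne \id$. So there is a point
  $p : \mathbf{1} \to \Patch(A)$ with $p^*j = \top$ iff $j \ne \id$. It is perfect,
  since $\opens{\mathbf{1}}$ is finite, and $p_*\bot = \id$. Let
  $f \is \varepsilon \circ p$. Then $\bar f_*\bot = f_*f^*$ sends every nonempty
  open to $\top$. Hence $p$ and $\bar f$ are distinct perfect lifts of $f$.
\end{example}

\section{Coreflection properties of \textsf{Patch}}\label{sec:coreflection}

\subsection{When \textsf{Patch} is regular}

The complement of $c_U$ among all nuclei is $W \mapsto (U \imp W)$, which is Scott
continuous only if $U$ is retrocompact. In a locally retrocompact locale we
approximate it from below by
\[ \varphi_U(W) \is \bigvee_{B \Subset W} (U \imp B). \]
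This join exists by Lemma~\ref{lem:small}. The next proof uses no interpolation
property of $\Subset$.

\begin{lem}\label{lem:phi}
  Let $A$ be locally retrocompact. Then $\varphi_U$ is a Scott continuous nucleus
  with $\varphi_U(W) \le (U \imp W)$. If $U \Subset V$, then
  $\varphi_U(V) = \top$, and in $\opens{\Patch(A)}$ we have $c_U \prec c_V$ and
  $\varphi_V \prec \varphi_U$.
\end{lem}
\begin{proof}
  The function $\varphi_U$ is monotone, and $W \le \varphi_U(W) \le (U \imp W)$ by
  Lemma~\ref{lem:small}.

  Let $\{W_i\}$ be directed with join $W$, and let $T \Subset W$. The basic opens
  $B \Subset W_i$, indexed by the pairs $(i,B)$, form a directed family with join
  $W$. So $\top = \bigvee_i \bigvee_{B \Subset W_i} (T \imp B)$. Meeting with
  $U \imp T$, we obtain
  \begin{equation}\label{eq:phi}
    (U \imp T) \;\le\; \bigvee_i \bigvee_{B \Subset W_i} (U \imp B)
               \;=\; \bigvee_i \varphi_U(W_i).
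  \end{equation}
  Letting $T$ range over the basic opens $T \Subset W$ shows that $\varphi_U$ is
  Scott continuous. For a family with one member, \eqref{eq:phi} shows that
  $\varphi_U(W)$ is the least upper bound of \emph{all} the opens $U \imp T$ with
  $T \Subset W$. Hence, by Proposition~\ref{prop:rules}(iii),
  \[
    \varphi_U(W) \wedge \varphi_U(W')
    = \bigvee_{B \Subset W,\; B' \Subset W'} \bigl(U \imp (B \wedge B')\bigr)
    \le \varphi_U(W \wedge W').
  \]
  Idempotency follows from Scott continuity:
  \[
    \varphi_U(\varphi_U(W)) = \bigvee_{B \Subset W} \varphi_U(\varphi_U(B))
    \le \bigvee_{B \Subset W} \bigl(U \imp (U \imp B)\bigr) = \varphi_U(W).
  \]

  For every $U$ we have $c_U \wedge \varphi_U = \id$, since
  $(U \vee W) \wedge (U \imp W) = W$. Now let $U \Subset V$. Then
  $\varphi_U(V) \ge (U \imp U) = \top$, so $\varphi_U \vee c_V$ is the top nucleus
  by~\eqref{eq:eval}. Thus $\varphi_U$ witnesses $c_U \prec c_V$, and $c_V$
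  witnesses $\varphi_V \prec \varphi_U$.
\end{proof}

\begin{thm}\label{thm:regular}
  If $A$ is locally retrocompact then $\Patch(A)$ is regular, and the nuclei
  $c_C \wedge \varphi_B$ form a small basis. If the basic opens of $A$ are
  retrocompact, these nuclei are complemented.
\end{thm}
\begin{proof}
  Let $j : \opens{\Patch(A)}$. For every $B$ we have
  $c_{jB} \wedge \varphi_B \le j$, because
  \[
    (jB \vee W) \wedge (B \imp W) \le j\bigl(B \wedge (B \imp W)\bigr) \vee W \le jW.
  \]
  Consider the small type of triples $(B,B',C)$ with $B \Subset B'$ and
  $C \Subset jB$. For each of them, Lemma~\ref{lem:phi} gives
  \[ c_C \wedge \varphi_{B'} \;\prec\; c_{jB} \wedge \varphi_B \;\le\; j. \]
  Let $k \le j$ be the join of these nuclei $c_C \wedge \varphi_{B'}$. It remains to
  show $j \le k$. By Lemma~\ref{lem:small} and the Scott continuity of $j$,
  \[ jW = \bigvee_{B' \Subset W}\ \bigvee_{B \Subset B'}\ \bigvee_{C \Subset jB} C. \]
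  For each term of this join we have $\varphi_{B'}(W) = \top$, and so
  $C \le (c_C \wedge \varphi_{B'})(W) \le kW$.

  Finally, if $B \Subset B$ and $C \Subset C$, then $c_C \wedge \varphi_B$ is well
  inside itself by Lemma~\ref{lem:phi}.
\end{proof}

\subsection{The coreflection theorem}

From now on, $\CC$ denotes either the class of regular locales or the class of
preframe-Hausdorff locales. A \emph{$\CC$-coreflection} of $A$ is a perfect map
$e : R \to A$, with $R$ in $\CC$, through which every perfect map from a locale in
$\CC$ to $A$ factors by a unique perfect map.

\begin{thm}[Coreflection]\label{thm:main}
  The following are equivalent for a locale $A$ with a small basis.
  \begin{enumerate}
    \item $\Patch(A)$ is in $\CC$.
    \item $\varepsilon : \Patch(A) \to A$ is a $\CC$-coreflection.
    \item $A$ has a $\CC$-coreflection that is a surjection.
    \item $A$ is a perfect image of a locale in $\CC$.
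  \end{enumerate}
  When $\CC$ is the class of regular locales, these hold iff $A$ is locally
  retrocompact. In that case, for every perfect map $f$ from a preframe-Hausdorff
  locale to $A$, the map $\bar f$ is the only continuous lift of $f$ along
  $\varepsilon$.
\end{thm}
\begin{proof}
  Locales in $\CC$ are preframe-Hausdorff by Proposition~\ref{prop:reg-haus}. If
  (i) holds, every perfect map into $\Patch(A)$ is proper by
  Lemma~\ref{lem:perfect-proper}, so (ii) follows from
  Theorem~\ref{thm:universal}(i). As $\varepsilon$ is a surjection, (ii) implies
  (iii), which trivially implies (iv). Given a perfect surjection $f : X \to A$
  with $X$ in $\CC$, the lift $\bar f$ is a proper surjection by
  Theorem~\ref{thm:universal}. So (i) holds by Lemma~\ref{lem:proper-image}.

  In the regular case, local retrocompactness implies (i) by
  Theorem~\ref{thm:regular}, and follows from (iv) by
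  Proposition~\ref{prop:lrc-image}. Let $g$ be any lift of $f$. We know that
  $\bar f^* \le g^*$. If $k \prec j$ with witness $m$, then
  \[
    g^*k = g^*k \wedge \bar f^*(m \vee j)
         \le (g^*k \wedge g^*m) \vee \bar f^*j = \bar f^*j.
  \]
  By regularity $g^*j \le \bar f^*j$, and so $g = \bar f$.
\end{proof}

Recall from~\cite{tosun-escardo} that a locale is \emph{spectral} if it has a
small basis of compact opens closed under finite meets, and \emph{Stone} if it is
compact and has a small basis of complemented opens. It is shown there that Stone
locales are spectral, and that the perfect maps of spectral locales are the
spectral maps. Part (ii) of the next corollary is the conjecture of that paper,
and part (iii) is its main theorem.

\begin{cor}\label{cor:restrict}
  With perfect maps as morphisms, $\Patch$ is right adjoint to the inclusion of
  regular locales into locally retrocompact locales. It restricts to right adjoints
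  of the inclusions of:
  \begin{enumerate}
    \item regular locally compact locales into stably locally compact locales;
    \item compact regular locales, with all continuous maps, into stably compact
      locales;
    \item Stone locales, with all continuous maps, into spectral locales.
  \end{enumerate}
\end{cor}
\begin{proof}
  The first assertion is Theorem~\ref{thm:main}. The inclusions in (i) and (ii) hold
  by Proposition~\ref{prop:slc}. By Lemma~\ref{lem:perfect}(i), $\varepsilon^*$
  sends a cover of $A$ by opens way below $\top$ to such a cover of $\Patch(A)$. So
  if $A$ is stably locally compact then $\Patch(A)$ is locally compact, again by
  Proposition~\ref{prop:slc}. By the same lemma, it is compact if $A$ is.

  Every map $g : X \to Y$ from a compact locale to a regular one is perfect. Indeed,
  let $\{U_i\}$ be directed and $B \prec g_*(\bigvee_i U_i)$. Then
  $g^*\neg B \vee \bigvee_i U_i = \top$, so $g^*\neg B \vee U_i = \top$ for some
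  $i$. Hence $g^*B \le U_i$, that is, $B \le g_*U_i$. This completes (i) and (ii).

  Let $A$ be spectral, with a basis of compact opens closed under finite meets and
  joins. If $C \le (B \imp \bigvee_i W_i)$ with $\{W_i\}$ directed, then the compact
  open $C \wedge B$ is below some $W_i$. So $B \Subset B$ for every $B$, and
  $\Patch(A)$ is Stone by Theorem~\ref{thm:regular}.
\end{proof}

\subsection{The locales that have a coreflection}

It remains to consider coreflections that are not surjections. For a Scott
continuous nucleus $j$ on $A$, let $A_j$ be the sublocale whose opens are the fixed
points of $j$~\cite[II.2]{stone-spaces}. It has the small basis $\{jB\}$, and its
directed joins are computed in $\opens{A}$. The map $m_j : A_j \to A$ with
$m_j^* = j$ is thus a perfect monomorphism, whose right adjoint is the inclusion.

Let $f : X \to A$ be perfect with $j \le f_*f^*$. Then $f^* \circ j = f^*$, and $j$
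fixes the values of $f_*$. So $f^*$ and $f_*$ restrict to give a perfect map
$f' : X \to A_j$ with $f = m_j \circ f'$. It is a surjection if $j = f_*f^*$.

\begin{thm}\label{thm:all}
  A locale $A$ with a small basis has a $\CC$-coreflection iff there is a least
  Scott continuous nucleus $j$ such that $\Patch(A_j)$ is in $\CC$. The coreflection
  is then $m_j \circ \varepsilon : \Patch(A_j) \to A$.
\end{thm}
\begin{proof}
  Call $k$ \emph{admissible} if $\Patch(A_k)$ is in $\CC$. If $f : X \to A$ is perfect
  with $X$ in $\CC$, then $A_{f_*f^*}$ is a perfect image of $X$, so $f_*f^*$ is
  admissible by Theorem~\ref{thm:main}.

  Suppose that $j$ is the least admissible nucleus. Every such $f$ then factors
  uniquely through $m_j$, by a perfect map, and this has a unique perfect lift to
  $\Patch(A_j)$ by Theorem~\ref{thm:main}.

  Conversely, let $e$ be a $\CC$-coreflection, so that $e_*e^*$ is admissible. If $k$
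  is admissible then $m_k \circ \varepsilon = e \circ g$ for a perfect map $g$. Hence
  \[
    k = (m_k \circ \varepsilon)_*(m_k \circ \varepsilon)^* = e_*g_*g^*e^* \ge e_*e^*.
    \qedhere
  \]
\end{proof}

\begin{cor}[Classical]\label{cor:spatial}
  A spatial locale has a regular coreflection iff it is locally retrocompact. In
  particular, a compact spatial locale has one iff it is stably compact, and a locally
  compact spatial locale has one iff it is stably locally compact.
\end{cor}
\begin{proof}
  The locale $\mathbf{1}$ is regular and every point $\mathbf{1} \to A$ is perfect.
  So every point factors through any regular coreflection $e$. Opens identified by
  $e^*$ therefore contain the same points, and $e$ is a surjection if $A$ is spatial.
  Now apply Theorem~\ref{thm:main} and Proposition~\ref{prop:slc}.
\end{proof}

\section{Summary and discussion}\label{sec:conclusion}

We have shown that, for every locale $A$ with a small basis, perfect maps from
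preframe-Hausdorff locales to $A$ are the same as proper maps to $\Patch(A)$. The
distinction between perfect and proper lifts does not arise in the earlier
theorems, where the patch is regular, but Example~\ref{ex:two-lifts} shows that it
is necessary in general.

The role of stable local compactness in those theorems is to make the patch
regular and locally compact. Regularity alone is equivalent to local
retrocompactness, which is therefore the exact condition for $\varepsilon$ to be a
regular coreflection. The relation $\Subset$ is automatically stable under meets,
and it is small whenever it approximates every open, which is why the argument
needs no resizing. The proofs have not been formalised in a proof assistant.

We leave two questions open.
\begin{enumerate}
  \item Does $\Patch(A)$ have a small basis whenever $A$ does? By
    Theorem~\ref{thm:main}, it does if $A$ is a perfect image of a
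    preframe-Hausdorff locale.
  \item Can these perfect images be described by a condition on opens, in the way
    that local retrocompactness describes the perfect images of regular locales?
\end{enumerate}

\end{document}
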